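\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\pab}{\overline{\partial}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
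\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complete subvarieties of maximal dimension in $\M_{g,n}$]{On complete subvarieties of maximal dimension\\ in the moduli space of pointed Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann surfaces, moduli space, complete subvarieties, Betti forms}
\subjclass{14H10, 32G15, 14H40}

\begin{abstract}
By a theorem of Diaz, a complete subvariety of the moduli space $\M_{g,n}$ of pointed Riemann surfaces has dimension at most $g-1$, which is also the value that Looijenga conjectured for the cohomological dimension. We determine the case of equality for all $g\geq 3$ and $n\geq 2$: the Riemann surfaces must cover one fixed elliptic curve, and the marked points must lie over a fixed configuration in it. In particular, the bound improves to $g-2$ for subvarieties through any point whose Jacobian has no elliptic factor. In genus three the case of equality does occur. The proof attaches an endomorphism of the Jacobian to each pair of marked points and plays its positivity against a trace identity.
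\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complete subvarieties of $\M_{g,n}$}

Let $\M_{g,n}$ be the moduli space of compact connected Riemann surfaces of genus $g\geq 2$ with $n$ distinct marked points. We work over $\CC$, and subvarieties are irreducible.

Diaz \cite{diaz} proved that a complete subvariety of $\M_g$ has dimension at most $g-2$. The fibres of $\M_{g,1}\to\M_g$ are curves and those of $\M_{g,n}\to\M_{g,1}$ are affine. Hence every complete $X\subset\M_{g,n}$ satisfies
\begin{equation}\label{eq:diaz}
\dim X\leq g-1 .
\end{equation}
The dimension of a complete subvariety is a lower bound for the cohomological dimension, and \eqref{eq:diaz} was part of the evidence for Looijenga's prediction that the latter equals $g-1$ when $n\geq 1$; see \cite{mondello}. It is therefore natural to ask the following.

\begin{question}\label{q:main}
For which complete subvarieties of $\M_{g,n}$ is \eqref{eq:diaz} an equality?
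\end{question}

For $n=1$ they are the preimages of the complete $(g-2)$-folds in $\M_g$. For $n\geq 2$ one needs more: on each Riemann surface of such a $(g-2)$-fold, the marked points have to move in a complete one-parameter family without ever colliding.

There is a classical way of arranging this. Suppose that all the Riemann surfaces $C$ of a complete family admit a nonconstant map to one elliptic curve $E$. Fix distinct points $c_1,\dots,c_n\in E$, and let the marked points vary over the translates $e+c_1,\dots,e+c_n$ with $e\in E$. Our main result is that in the maximal dimension there is no other way.

\begin{maintheorem}\label{mthm:structure}
Let $g\geq 3$ and $n\geq 2$, and let $X\subset\M_{g,n}$ be a complete subvariety of dimension $g-1$. Then there are an elliptic curve $E$, an integer $d\geq 2$ and distinct points $c_1,\dots,c_n\in E$ such that every $(C,p_1,\dots,p_n)\in X$ admits a map $f:C\to E$ of degree $d$ with
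\[
f(p_i)=c_i\qquad\text{for } i=1,\dots,n .
\]
\end{maintheorem}

Riemann surfaces that cover some elliptic curve form a countable union of subvarieties of codimension $g-1$ in $\M_g$. Away from them we obtain an improvement of \eqref{eq:diaz}. We also obtain a criterion for its sharpness that does not depend on $n$.

\begin{maintheorem}\label{mthm:bound}
Let $g\geq 3$ and $n\geq 2$.
\begin{itemize}
\item[(a)] If a complete subvariety $X\subset\M_{g,n}$ contains a point whose Jacobian has no elliptic isogeny factor, then $\dim X\leq g-2$.
\item[(b)] $\M_{g,n}$ contains a complete subvariety of dimension $g-1$ if and only if $\M_g$ contains a complete subvariety of dimension $g-2$ consisting of covers of a fixed elliptic curve.
\end{itemize}
\end{maintheorem}

The exceptional case cannot be dropped.

\begin{maintheorem}\label{mthm:three}
For every $n\geq 2$ the moduli space $\M_{3,n}$ contains complete surfaces. They exist with $d=5$ for all but countably many elliptic curves $E$.
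\end{maintheorem}

\begin{remark}
These results fall short of deciding whether \eqref{eq:diaz} is attained for $g\geq 4$. They describe the subvarieties that attain it and reduce their existence to a problem about covers of a fixed elliptic curve. We do not improve Diaz's bound for $\M_g$ itself, nor do we address Looijenga's conjecture.
\end{remark}

\subsection{Known results}

\subsubsection{Upper bounds}
Diaz's argument builds on a stratification of Arbarello \cite{arbarello}. Looijenga \cite{looijenga} deduced the same bound in every characteristic from the vanishing of the tautological ring of $\M_g$ above degree $g-2$. Grushevsky and Krichever \cite{gk} gave a proof based on differentials with real periods. Mondello \cite{mondello} bounded the Dolbeault cohomological dimension of $\M_{g,n}$ by $2g-1$ for $n\geq 1$, while the coherent cohomological dimension is at least $g-1$ by \cite{bbp}.

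\subsubsection{Constructions}
Most known complete families are obtained from hyperplane sections of the Satake compactification and from Kodaira's construction \cite{kodaira} of covers branched at points that move without colliding. The use of translations on an elliptic quotient to keep such points apart appears in the work of Gonz\'alez D\'iez and Harvey \cite{gdh}. We refer to \cite{zaal} for a survey.

\subsubsection{The role of the characteristic}
The closest earlier work is that of Choi \cite{choi}. He studies the problem of lifting complete subvarieties along forgetful maps, and shows that in positive characteristic a general point of $\M_{g,n}$ lies on a complete surface for $g\geq 3$ and $n\geq 1$. His tool is Keel's semiampleness theorem \cite{keel}. By Theorem \ref{mthm:bound}(a), the conclusion fails over $\CC$ for $g=3$ and $n\geq 2$.

Keel showed in the same paper that his theorem is false in characteristic zero, because of an obstruction on an infinitesimal neighbourhood of the diagonal of $C\times C$. Our trace identity is a second-order obstruction of this kind, in families. For abelian varieties, improvements of tautological bounds that are special to characteristic zero are due to Keel and Sadun \cite{ks} and to Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{gmst}.

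\subsection{Strategy of the proof}

\subsubsection{From marked points to endomorphisms}
A complete $(g-1)$-fold in $\M_{g,n}$ lies over a family $\Cc\to Y$ with $\dim Y=g-2$. Each pair of marked points sweeps out a divisor in $S=\Cc\times_Y\Cc$ that does not meet the diagonal. After symmetrizing, the class of this divisor is the pull-back, by the difference map, of a closed form $\omega_T$ on the relative Jacobian. Here $T$ is a symmetric endomorphism of the Jacobian. The eigenvalues $t$ of $T$ are real, and they split the Hodge bundle into summands $\EE_t$.

\subsubsection{Positivity}
Since $S$ has dimension exactly $g$, we can intersect the divisor with a product of semipositive forms that isolates a single eigenvalue. This shows that all the eigenvalues are nonnegative.

\subsubsection{A trace identity}
The pull-back of $\omega_T$ has a global potential near the diagonal. The second derivative of this potential is a family of quadratic differentials, and so a $(1,0)$-form on $Y$. Computing its $\pab$ gives
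\[
\sum_t t\,c_1(\EE_t)=0 .
\]
For scalar $T$, the local computation is the one that relates the Hodge-theoretic projective structure to the Siegel metric; see \cite{bcfp}.

\subsubsection{The fixed part}
Each $c_1(\EE_t)$ is semipositive, so the two statements together force the image of $T$ to be a constant factor of the Jacobian. The structure of the tautological ring in degree $g-2$ shows that such a factor is an elliptic curve.

\section{Families of Riemann surfaces and Betti forms}

In this section we fix the notation and collect what we need about the Hodge bundle and the relative Jacobian. From now on $g\geq 3$.

\subsection{Maximal families}

\begin{definition}
A \emph{family} is a smooth projective morphism $\pi:\Cc\to Y$ with connected fibres of genus $g$, where $Y$ is a connected projective manifold. It is \emph{maximal} if $\dim Y=g-2$ and the moduli map $Y\to\M_g$ is generically finite.
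\end{definition}

Every complete subvariety of $\M_g$ is the image of the generically finite moduli map of some family: take a component of its preimage in the moduli space with level $3$ structure and resolve the singularities. A maximal family remains maximal after base change to a connected finite \'etale cover of $Y$.

Let $K$ be the relative cotangent bundle of $\pi$; we use the same letter for its first Chern class. Let $\EE=\pi_*K$ be the Hodge bundle, and put $\lambda_i=c_i(\EE)$ and $\kappa_i=\pi_*(K^{i+1})$. By Wolpert \cite{wolpert}, the vertical cotangent bundle of the universal curve over Teichm\"uller space carries an invariant metric of positive curvature. Hence $K$ is represented by a semipositive form on $\Cc$, which is positive at a general point if the moduli map is generically finite.

\begin{lemma}[Tautological numbers]\label{lem:numbers}
For a maximal family,
\[
\int_{\Cc}K^{g-1}>0\qquad\text{and}\qquad\int_Y\lambda_{g-2}\neq 0 .
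\]
\end{lemma}
\begin{proof}
The inequality follows from the positivity just recalled. It says that $\int_Y\kappa_{g-2}>0$.

By Looijenga \cite{looijenga}, the tautological group $R^{g-2}(\M_g)$, which contains $\kappa_{g-2}$ and $\lambda_{g-2}$, has dimension at most one over $\QQ$. The class $\lambda_{g-2}$ is nonzero in it. Indeed, $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\overline{\M}_g$ \cite{faber}, whereas
\[
\int_{\overline{\M}_g}\lambda_g\lambda_{g-1}\lambda_{g-2}=\frac12\int_{\overline{\M}_g}\lambda_{g-1}^3\neq 0
\]
by \cite[Theorem 4]{fp}. So $\kappa_{g-2}$ is a rational multiple of $\lambda_{g-2}$ on $\M_g$, and the second claim follows from the first.
\end{proof}

\subsection{The fixed part}

Let $\HH$ be the local system on $Y$ with fibres $H_1(C_y;\ZZ)$, endowed with the intersection form $\langle\cdot,\cdot\rangle$. The relative Jacobian is $\J=\HH_\RR/\HH$, and its complex structure makes every fibre of $\HH_\RR$ a complex vector space.

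\begin{definition}
A local subsystem $\HH'\subset\HH_\QQ$ is \emph{rigid} if the fibres of $\HH'_\RR$ are complex subspaces and the induced complex structure on $\HH'_\RR$ is locally constant.
\end{definition}

A sum of rigid subsystems is rigid, so there is a largest one, which we denote by $\HH^{\mathrm{rig}}$. Its monodromy preserves a lattice and the Hodge metric, and is therefore finite. After a finite \'etale base change we may assume that it is trivial. The orthogonal complement of $\HH^{\mathrm{rig}}$ defines an abelian subscheme $\J'\subset\J$, and then
\[
\J/\J'\cong A\times Y
\]
for a fixed abelian variety $A$. We write $\rho:\J\to A$ for the projection. On each fibre $\rho$ has connected kernel, so it is surjective on first integral homology.

\begin{lemma}[The fixed part is at most elliptic]\label{lem:fixed}
For a maximal family, $\dim A\leq 1$.
\end{lemma}
\begin{proof}
Let $a=\dim A$. As $\J$ is isogenous to $A\times\J'$, we have $\EE\cong\Ocal_Y^{\oplus a}\oplus\EE'$, where $\EE'$ is the Hodge bundle of $\J'$ and has rank $g-a$. Thus $\lambda_{g-2}=c_{g-2}(\EE')$.

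If $a>2$, this class vanishes for reasons of rank. If $a=2$, it is the top Chern class of the Hodge bundle of a polarized abelian scheme of relative dimension $g-2\geq 1$, which is zero in rational cohomology \cite{vdg}. (The statement is invariant under isogenies and finite \'etale base change, so the degree of the polarization is irrelevant.) Both cases contradict Lemma \ref{lem:numbers}.
\end{proof}

\subsection{Betti forms}\label{sec:betti}

The forms introduced here are the standard ones (see \cite{mok} and \cite{acz}), split according to the eigenvalues of an endomorphism.

\begin{definition}
A \emph{symmetric endomorphism} is an endomorphism $T$ of the local system $\HH_\QQ$ that is $\CC$-linear on every fibre of $\HH_\RR$ and satisfies $\langle Tv,v'\rangle=\langle v,Tv'\rangle$.
\end{definition}

The assignment $T\mapsto\langle T\cdot,\cdot\rangle$ identifies symmetric endomorphisms with flat rational classes of type $(1,1)$ on the fibres of $\J$. A symmetric $T$ is self-adjoint for the Hodge metric. So its eigenvalues are real, and there is an orthogonal decomposition into eigenspaces
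\[
\HH_\RR=\bigoplus_t\HH_t .
\]
Each $\HH_t$ is a local system of some rank $2g_t>0$ whose fibres are complex subspaces. The Hodge bundle splits accordingly as $\EE=\bigoplus_t\EE_t$.

Over a contractible open set $U\subset Y$, choose a flat real symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $\HH_\RR$ which is a union of symplectic bases of the $\HH_t$. Let $w=(w_1,\dots,w_g)^{\top}$ be the holomorphic frame of $\EE$ with $\int_{\alpha_j}w_k=\delta_{jk}$, and let $\tau_{jk}=\int_{\beta_j}w_k$. The matrix $\tau$ is block diagonal, with blocks $\tau_t$. The point $\sum_j(a_j\alpha_j+b_j\beta_j)$ of $\HH_\RR$ has holomorphic fibre coordinates $z=a+\tau b$. We write $w_t,z_t,a_t,b_t$ for the blocks of $w,z,a,b$, and we put
\[
P_t=(\im\tau_t)^{-1}.
\]

\begin{definition}
The \emph{Betti form} of $\HH_t$ is the closed $2$-form $\omega_t=da_t^{\top}\wedge db_t$ on $\J$. We also put
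\[
\omega=\sum_t\omega_t,\qquad \omega_T=\sum_t t\,\omega_t .
\]
\end{definition}

In a flat trivialization of $\J$, the form $\omega_t$ is the intersection form of $\HH_t$ viewed as a constant form on the torus. It is thus globally defined, and its restriction to the zero section vanishes. In the same way $\omega$ and $\omega_T$ correspond to $\langle\cdot,\cdot\rangle$ and $\langle T\cdot,\cdot\rangle$.

\begin{lemma}[Betti forms]\label{lem:betti}
The following properties hold.
\begin{itemize}
\item[(a)] $\omega_t^{g_t+1}=0$.
\item[(b)] $\omega_t$ is a semipositive $(1,1)$-form, locally equal to $i\pa\pab\varphi_t$, where
\[
\varphi_t=(\im z_t)^{\top}P_t\,(\im z_t)=\tfrac12\,\overline{z}_t^{\top}P_tz_t-\tfrac12\re\big(z_t^{\top}P_tz_t\big).
\]
\item[(c)] The $(1,1)$-form $\gamma_t=-i\pa\pab\log\det\im\tau_t$ on $Y$ is globally defined and semipositive, and it represents $2\pi c_1(\EE_t)$. It vanishes identically if and only if $\tau_t$ is locally constant.
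\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $\omega_t$ involves only $2g_t$ real coordinates.

For (b) we omit the index $t$. Since $b=P\im z$, differentiation gives
\[
i\pa\pab\varphi=\frac i2\,(dz-d\tau\,b)^{\top}P\wedge(d\overline z-d\overline\tau\,b),
\]
which is semipositive. Now $dz-d\tau\,b=da+\tau\,db$. The matrices $P$ and $\tau P\overline\tau$ are symmetric, so the right-hand side equals $\frac i2\,da^{\top}P(\overline\tau-\tau)\wedge db=da^{\top}\wedge db$.

As for (c), the function $\det\im\tau_t$ is the squared Hodge norm of a holomorphic frame of $\det\EE_t$. The form $\gamma_t$ is locally the pull-back by $\tau_t$ of the invariant K\"ahler form of the Siegel upper half-space.
\end{proof}

We will also use Rauch's variational formula \cite{rauch}. It states that the codifferential of the period map is the multiplication $\mathrm{Sym}^2\EE\to\pi_*K^{\otimes2}$ followed by the dual
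\[
\mu:\pi_*K^{\otimes 2}\longrightarrow\Omega^1_Y
\]
of the Kodaira--Spencer map. After rescaling $\mu$ by a universal nonzero constant, this reads
\begin{equation}\label{eq:rauch}
\mu(w_jw_k)=d\tau_{jk}
\end{equation}
for every flat real symplectic basis.

\section{Divisors that avoid the diagonal}

Let $\pi:\Cc\to Y$ be a family. We denote by $S$ the fibre square $\Cc\times_Y\Cc$, by $r_1,r_2:S\to\Cc$ the projections, by $\Delta\subset S$ the diagonal and by $\iota$ the involution that exchanges the factors. The \emph{difference map}
\[
\delta:S\longrightarrow\J,\qquad (p,q)\longmapsto p-q,
\]
sends $\Delta$ to the zero section.

\subsection{The endomorphism of a divisor}

\begin{lemma}[Classes that vanish on the diagonal]\label{lem:class}
Let $D$ be a divisor on $S$ whose class in $H^2(S;\RR)$ is $\iota$-invariant and restricts to zero on $\Delta$. Then $[D]=\delta^*[\omega_T]$ for a symmetric endomorphism $T$, which is determined by the restriction of $[D]$ to one fibre of $S\to Y$.
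\end{lemma}
\begin{proof}
Consider a fibre $C\times C$. For $\xi,\eta\in H^1(C)=H^1(J(C))$, the K\"unneth component of $\delta^*(\xi\wedge\eta)$ in $H^1(C)\otimes H^1(C)$ is $\eta\otimes\xi-\xi\otimes\eta$. Moreover $\iota^*(\xi\otimes\eta)=-\eta\otimes\xi$. So $\delta^*$ induces an isomorphism of rational Hodge structures from $H^2(J(C))$ onto the $\iota$-invariant part of $H^1(C)\otimes H^1(C)$, compatible with the monodromy. Hence there is a unique symmetric $T$ such that
\[
\epsilon=[D]-\delta^*[\omega_T]
\]
has no component in $H^1\otimes H^1$ on the fibres. The class $\epsilon$ is $\iota$-invariant, because $\delta\circ\iota=-\delta$, and it restricts to zero on $\Delta$.

The Leray spectral sequences of $\Cc\to Y$ and $S\to Y$ degenerate \cite{deligne}. The map
\[
r_1^*+r_2^*:H^2(\Cc;\RR)^{\oplus2}\longrightarrow H^2(S;\RR)
\]
respects the Leray filtrations. It is surjective on the graded pieces $H^2(Y;\RR)$ and $H^1(Y;R^1\pi_*\RR)^{\oplus2}$. On the remaining piece, its image consists of the fibre classes with no component in $H^1\otimes H^1$. Therefore $\epsilon=r_1^*\nu_1+r_2^*\nu_2$, and by $\iota$-invariance we can take $\nu_1=\nu_2=\nu$. Restricting to $\Delta$ gives $2\nu=0$, so $\epsilon=0$.
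\end{proof}

\begin{lemma}[The difference map has positive volume]\label{lem:volume}
For a maximal family, $\int_S\delta^*\omega^g>0$.
\end{lemma}
\begin{proof}
Let $N=\frac12(r_1^*K+r_2^*K)$ and $\theta=[\Delta]+N$. The normal bundle of $\Delta$ is the dual of $K$, so $\theta$ restricts to zero on $\Delta$ and Lemma \ref{lem:class} applies to $2\theta$. On a fibre, the diagonal and $\delta^*[\omega]$ have the same component in $H^1\otimes H^1$. Hence $\theta=\delta^*[\omega]$.

From $\theta\cdot[\Delta]=0$ we get $\theta^2=\theta N$. Since $\dim S=g$, it follows that
\[
\int_S\theta^g=\int_S\theta N^{g-1}=\int_{\Cc}K^{g-1}+\int_SN^g .
\]
The first summand is positive by Lemma \ref{lem:numbers}. The second is nonnegative because $N$ is represented by a semipositive form.
\end{proof}

\subsection{Positivity of the eigenvalues}

In the rest of this section $D$ is a nonzero effective $\iota$-invariant divisor on $S$ that is disjoint from $\Delta$, and $T$ is the symmetric endomorphism given by Lemma \ref{lem:class}. As $S$ is projective, $[D]\neq0$ and so $T\neq0$.

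\begin{proposition}[Semipositivity]\label{prop:positive}
If the family is maximal, then all the eigenvalues of $T$ are nonnegative.
\end{proposition}
\begin{proof}
Fix an eigenvalue $t$ and consider
\[
\Omega_t=\omega_t^{g_t-1}\wedge\bigwedge_{s\neq t}\omega_s^{g_s}.
\]
This is a product of $g-1$ closed semipositive $(1,1)$-forms, and $D$ is effective of dimension $g-1$. Thus $\int_D\delta^*\Omega_t\geq0$. On the other hand, Lemma \ref{lem:betti}(a) gives
\[
\omega_T\wedge\Omega_t=t\bigwedge_s\omega_s^{g_s}=t\,\frac{\prod_sg_s!}{g!}\,\omega^g ,
\]
so that
\[
0\leq\int_D\delta^*\Omega_t=t\,\frac{\prod_sg_s!}{g!}\int_S\delta^*\omega^g .
\]
The conclusion follows from Lemma \ref{lem:volume}.
\end{proof}

\subsection{The trace identity}

So far we have only used that the class of $D$ vanishes on $\Delta$. The next statement uses that $D$ actually avoids $\Delta$. It holds for all families, maximal or not.

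\begin{proposition}[Trace identity]\label{prop:trace}
There is a smooth $(1,0)$-form $\sigma$ on $Y$ such that
\[
\sum_t t\,\gamma_t=-\pab\sigma .
\]
\end{proposition}
\begin{proof}
\emph{A potential near the diagonal.} The real closed $(1,1)$-form $\delta^*\omega_T$ represents $c_1(\Ocal_S(D))$. By the $\pa\pab$-lemma it is the Chern form of a Hermitian metric on $\Ocal_S(D)$. If $s_D$ is the canonical section, the function $u=-\frac1{2\pi}\log\|s_D\|^2$ is smooth on the neighbourhood $S\setminus D$ of $\Delta$ and satisfies
\begin{equation}\label{eq:potential}
i\pa\pab u=\delta^*\omega_T .
\end{equation}
Replacing $u$ by $\frac12(u+u\circ\iota)$, we may assume that it is $\iota$-invariant. The restriction of $u$ to the compact connected manifold $\Delta$ is pluriharmonic, hence constant, and we normalize it to be zero. Since $\iota$ acts as $-1$ on the normal bundle of $\Delta$, the differential $du$ also vanishes at every point of $\Delta$.

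\emph{A quadratic differential.} It follows that the Hessian of $u$ is a well-defined real quadratic form on the normal bundle of $\Delta\cong\Cc$, which is the dual of $K$. Its $(2,0)$-part is a smooth section $Q$ of $K^{\otimes2}$ on $\Cc$. Explicitly, let $(y,x)$ be local holomorphic coordinates on $\Cc$, with $y$ coordinates on $Y$, and let $(y,x,x')$ be the induced coordinates on $S$. Then
\[
Q=\frac{\pa^2u}{\pa x^2}\Big|_{x'=x}\,dx^2 .
\]

Work over an open set $U$ as in Section \ref{sec:betti}, and write $w=v(y,x)\,dx$. Near a point of $\Delta$, the difference map is given by
\[
z=\int_{x'}^{x}w=(x-x')\,v(y,x)+O\big((x-x')^2\big).
\]
By \eqref{eq:potential} and Lemma \ref{lem:betti}(b), the function $h=u-\sum_tt\,\varphi_t\circ\delta$ is pluriharmonic there, so $\pa^2h/\pa x^2$ is holomorphic. The matrices $P_t$ depend on $y$ only, and $z$ vanishes for $x'=x$. The second expression for $\varphi_t$ in Lemma \ref{lem:betti}(b) therefore gives
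\[
\frac{\pa^2(\varphi_t\circ\delta)}{\pa x^2}\Big|_{x'=x}=-\tfrac12\,v_t^{\top}P_tv_t .
\]
We conclude that
\begin{equation}\label{eq:Q}
Q_U:=Q+\tfrac12\sum_tt\,w_t^{\top}P_tw_t
\end{equation}
is a holomorphic section of $K^{\otimes2}$ on $\pi^{-1}(U)$. In particular $Q$ is holomorphic on each fibre, and it defines a global smooth section of the vector bundle $\pi_*K^{\otimes2}$.

\emph{A form on the base.} Let $\sigma=\mu(Q)$. By \eqref{eq:rauch},
\[
\mu(w_t^{\top}P_tw_t)=\tr(P_t\,d\tau_t)=2i\,\pa\log\det\im\tau_t .
\]
Hence \eqref{eq:Q} yields
\[
\sigma=\mu(Q_U)-i\sum_tt\,\pa\log\det\im\tau_t\qquad\text{on }U.
\]
As $\mu(Q_U)$ is holomorphic, $\pab\sigma=i\sum_tt\,\pa\pab\log\det\im\tau_t=-\sum_tt\,\gamma_t$.
\end{proof}

\subsection{Classification over a maximal family}

We now combine the two propositions. Recall the projection $\rho:\J\to A$ onto the fixed part.

\begin{corollary}[Divisors that avoid the diagonal]\label{cor:divisors}
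Let $\Cc\to Y$ be a maximal family for which $\HH^{\mathrm{rig}}$ has trivial monodromy. Suppose that $\Gamma\subset S$ is an irreducible divisor disjoint from $\Delta$. Then $A$ is an elliptic curve, and $F=\rho\circ\delta:S\to A$ sends $\Gamma$ to a single point, different from $0$.
\end{corollary}
\begin{proof}
Let $T$ be the endomorphism of $D=\Gamma+\iota(\Gamma)$. By Proposition \ref{prop:positive}, each summand of $\sum_tt\,\gamma_t$ is semipositive. By Proposition \ref{prop:trace} and Stokes' theorem, the integral of this sum against the $(g-3)$-rd power of a K\"ahler form on $Y$ is zero. So $\gamma_t=0$ for every $t\neq0$. Lemma \ref{lem:betti}(c) now shows that the image of $T$, which is a nonzero rational subsystem, is rigid. By Lemma \ref{lem:fixed} this image has rank two and equals $\HH^{\mathrm{rig}}$. In particular $A$ is an elliptic curve.

The kernel of $T$ is the orthogonal complement of $\HH^{\mathrm{rig}}$. Thus $\omega_T=\rho^*\eta$ for a translation-invariant area form $\eta$ on $A$, and $[D]=F^*[\eta]$. For a K\"ahler form $\chi$ on $S$ we find
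\[
\int_DF^*\eta\wedge\chi^{g-2}=\int_SF^*(\eta\wedge\eta)\wedge\chi^{g-2}=0 .
\]
Hence $F$ is constant on $\Gamma$.

It remains to exclude the value $0$. We first check that the restriction $F_y:C\times C\to A$ to a fibre of $S\to Y$ has connected fibres. Let $C\times C\to B\to A$ be its Stein factorization. By the theorem of de Franchis, a map from $C\times C$ to a curve of genus at least two factors through one of the projections, whereas $F_y$ is nonconstant in each variable. So $B\to A$ is an unramified cover. It is trivial, because $F_y$ is surjective on first integral homology.

Suppose now that $F(\Gamma)=0$. Then $D$ cuts on $C\times C$ an effective divisor supported in $F_y^{-1}(0)$. Its class $F_y^*[\eta]$ is nonzero and has square zero. By Zariski's lemma its support is the whole connected fibre $F_y^{-1}(0)$. This fibre contains the diagonal, a contradiction.
\end{proof}

\section{Complete subvarieties of maximal dimension}

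\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{mthm:structure}]
The map $X\to\M_{g,1}$ is finite, so the image $Y_0$ of $X$ in $\M_g$ has dimension at least $g-2$. By Diaz's theorem its dimension is exactly $g-2$. Choose a maximal family $\Cc\to Y$ with image $Y_0$ for which $\HH^{\mathrm{rig}}$ has trivial monodromy.

Let $\Cc^n$ be the $n$-th fibre power of $\Cc$ over $Y$. The complement of the diagonals in $\Cc^n$ maps properly to $\M_{g,n}$, and its image contains $X$. So it contains a complete subvariety $\widetilde X$ that surjects onto $X$.

For $i\neq j$, let $\Gamma_{ij}\subset S$ be the image of $\widetilde X$ under the projection to the $i$-th and $j$-th factors. This projection is finite on $\widetilde X$, because its fibres are complete subsets of the affine varieties $(C\setminus\{p_i\})^{n-2}$. Thus $\Gamma_{ij}$ is a closed subvariety of dimension at least $g-1$ in the $g$-fold $S$, and it is disjoint from $\Delta$. It is therefore an irreducible divisor.

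By Corollary \ref{cor:divisors}, $E=A$ is an elliptic curve and, for all $i\neq j$, the function $\rho(p_i-p_j)$ is a nonzero constant on $\widetilde X$. So the points $c_i=\rho(p_i-p_1)$ are constant and pairwise distinct. For $(C,p_1,\dots,p_n)\in\widetilde X$, the map
\[
f:C\longrightarrow E,\qquad f(p)=\rho(p-p_1),
\]
is nonconstant and sends $p_i$ to $c_i$. Its degree $d$ is constant because $\widetilde X$ is connected, and $d\geq2$ because $g>1$.
\end{proof}

For the converse we spell out the construction recalled in the introduction.

\begin{lemma}[Lifting families of elliptic covers]\label{lem:lift}
Let $Y_0\subset\M_g$ be a complete subvariety of dimension $m$, all of whose Riemann surfaces admit a nonconstant map to a fixed elliptic curve $E$. Then for every $n\geq2$ there is a complete subvariety of dimension $m+1$ in $\M_{g,n}$ that maps onto $Y_0$.
\end{lemma}
\begin{proof}
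Choose a family $\Cc\to Y$ whose moduli map is generically finite with image $Y_0$. The nonconstant maps from its fibres to $E$ are parametrized by countably many quasi-projective varieties, and one of them dominates $Y$. Take a multisection of it, compactify and resolve. After this generically finite base change there is a rational map $f:\Cc\dashrightarrow E$ that is nonconstant on a general fibre. Since $\Cc$ is smooth, $f$ is a morphism, and it has the same positive degree on all the fibres.

Hence $\Cc\to Y\times E$ is finite and flat, and so is $\Cc^n\to Y\times E^n$. Fix distinct $c_1,\dots,c_n\in E$. The preimage in $\Cc^n$ of
\[
Y\times\{(e+c_1,\dots,e+c_n)\mid e\in E\}
\]
is complete and meets no diagonal. Each of its components has dimension $m+1$ and dominates $Y$, so its map to $\M_{g,n}$ is generically finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:bound}]
A nonconstant map $C\to E$ makes $E$ an isogeny factor of the Jacobian of $C$. So (a) follows from \eqref{eq:diaz} and Theorem \ref{mthm:structure}. In (b), one implication is Lemma \ref{lem:lift}. The other is Theorem \ref{mthm:structure}, together with the fact, noted in its proof, that the image of $X$ in $\M_g$ has dimension $g-2$.
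\end{proof}

\subsection{Genus three}

We glue an elliptic curve to an abelian surface along torsion points, as Frey and Kani \cite{fk} do for two elliptic curves. The polarization of the surface is a sum of two ample classes, and this prevents the Riemann surface from becoming reducible.

\begin{proof}[Proof of Theorem \ref{mthm:three}]
Let $\varepsilon=(1+\sqrt5)/2$. The Baily--Borel compactification of a Hilbert modular surface for $\ZZ[\varepsilon]$ with level structure is projective and adds only finitely many points, so a general hyperplane section avoids the cusps. This gives a non-isotrivial family $(B_y,\Theta_y)$ of principally polarized abelian surfaces with real multiplication by $\ZZ[\varepsilon]$, over a smooth complete curve $Y$.

Since $\varepsilon$ is a unit, $\varepsilon^*\Theta_y$ is ample. Therefore
\[
L_y=\Theta_y+\varepsilon^*\Theta_y
\]
has degree at least two on every curve in $B_y$. This polarization corresponds to the element $1+\varepsilon^2=2+\varepsilon$, of norm $5$, and so its kernel is isomorphic to $(\ZZ/5)^2$.

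The elliptic subgroups of the surfaces $B_y$ are images of endomorphisms, and the relative scheme of endomorphisms is a countable union of schemes finite over $Y$. So these subgroups are parametrized by countably many complete connected varieties, on each of which the $j$-invariant is constant. Hence, for all but countably many elliptic curves $E$, no $B_y$ has an isogeny factor isogenous to $E$. Fix such an $E$ and give it the polarization of degree $5$.

After a finite \'etale base change we can choose a constant isomorphism from $E[5]$ to the kernel of $L_y$ that inverts the commutator pairings. Its graph $G_y$ is maximal isotropic, so the product polarization descends to a principal polarization on
\[
J_y=(E\times B_y)/G_y .
\]
Both $E$ and $B_y$ embed in $J_y$. By the choice of $E$, an elliptic subgroup of $J_y$ either equals $E$, and has degree $5$, or lies in $B_y$, and has degree at least $2$. A decomposable principally polarized abelian threefold contains an elliptic curve of degree one. So $J_y$ is indecomposable, and by Oort and Ueno \cite{ou} it is the Jacobian of a Riemann surface $C_y$ of genus $3$. The quotient $J_y\to J_y/B_y\cong E$ restricts to a map $C_y\to E$ of degree $5$.

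The family $J_y$ is not isotrivial, because $B_y$ is not. The Torelli map is proper over the indecomposable locus of $\A_3$, so the $C_y$ sweep out a complete curve in $\M_3$. The construction of Lemma \ref{lem:lift}, applied to these maps of degree $5$, produces the required complete surfaces in $\M_{3,n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acz} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem{arbarello} E. Arbarello, \emph{Weierstrass points and moduli of curves}, Compositio Math. \textbf{29} (1974), 325--342.

\bibitem{bcfp} I. Biswas, E. Colombo, P. Frediani and G. P. Pirola, \emph{A Hodge theoretic projective structure on compact Riemann surfaces}, J. Math. Pures Appl. \textbf{149} (2021), 1--27.

\bibitem{bbp} T. Brendle, N. Broaddus and A. Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary}, arXiv:2003.10913.

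\bibitem{choi} D. Choi, \emph{Complete subvarieties of $\mathrm{M}_{g,n}$ and a lifting problem}, preprint, 2023.

\bibitem{deligne} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

\bibitem{diaz} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\M_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem{faber} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

\bibitem{fp} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{fk} G. Frey and E. Kani, \emph{Curves of genus $2$ covering elliptic curves and an arithmetical application}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 153--176.

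\bibitem{vdg} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 65--89.

\bibitem{gdh} G. Gonz\'alez D\'iez and W. J. Harvey, \emph{On complete curves in moduli space I}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 461--466.

\bibitem{gk} S. Grushevsky and I. Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surv. Differ. Geom. \textbf{14} (2009), 111--129.

\bibitem{gmst} S. Grushevsky, G. Mondello, R. Salvati Manni and J. Tsimerman, \emph{Compact subvarieties of the moduli space of complex abelian varieties}, preprint, 2024.

\bibitem{keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{ks} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\CC$}, J. Amer. Math. Soc. \textbf{16} (2003), 887--900.

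\bibitem{kodaira} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem{looijenga} E. Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem{mok} N. Mok, \emph{Aspects of K\"ahler geometry on arithmetic varieties}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 335--396.

\bibitem{mondello} G. Mondello, \emph{On the cohomological dimension of the moduli space of Riemann surfaces}, Duke Math. J. \textbf{166} (2017), 1463--1515; arXiv:1405.2608.

\bibitem{ou} F. Oort and K. Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.

\bibitem{rauch} H. E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. \textbf{12} (1959), 543--560.

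\bibitem{wolpert} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem{zaal} C. Zaal, \emph{Complete subvarieties of moduli spaces of algebraic curves}, Ph.D. thesis, Universiteit van Amsterdam, 2005.

\end{thebibliography}

\end{document}
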